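\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Trivial intersection for arbitrary spectral measures]{Pure isometries and the trivial intersection property for arbitrary spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Furst, Merrill and Packer proved that subspaces satisfying the other axioms of a generalized multiresolution analysis have nontrivial intersection exactly when the dilation has an eigenvector. They assumed that the spectral measure of the translations is Haar measure and that the multiplicity function is finite on a set of positive measure. We treat arbitrary measures and multiplicities. Whenever the periodic points form a null set, there is a smallest possible intersection, and we identify it. It is the singular subspace of the dilation relative to the tail algebra of the translations if the measure is dominated by a $\sigma$-finite invariant measure, and also if the measure is conservative and the multiplicity is finite. An example shows that this description can fail when both assumptions are dropped.
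\end{abstract}
\maketitle

\section{Introduction}
The subspaces built from a filter have trivial intersection precisely when the Ruelle operator of the filter is a pure isometry, so questions of purity arise whenever one constructs a generalized multiresolution analysis (GMRA). Bratteli and Jorgensen \cite{BJ} settled them for scalar filters on the circle, and sufficient conditions in wider settings were given in \cite{BLMPR} and \cite{BLPRR}. Baggett, Furst, Merrill and Packer \cite[Theorems 3 and 12]{BFMP} then showed that purity fails exactly when there is an eigenvector. They used two hypotheses: the spectral measure of the translations is absolutely continuous with respect to Haar measure, and the multiplicity function is finite on a set of positive measure. Their theorem carries results for $L^2(\R^d)$ from \cite{Bow} and \cite{BR} over to abstract Hilbert spaces. The later classification of GMRAs in \cite{BFMP2} retains both hypotheses, although other spectral measures had been proposed in \cite{BMP}. (The intersection problem for Parseval wavelets in $L^2(\R)$, addressed in the preprint \cite{Dai}, is a separate question.)

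Here we allow any spectral measure and any multiplicity function. The eigenvectors must then be replaced by a subspace $\H_s$, the singular subspace of the dilation relative to the tail algebra of the translations. Theorem \ref{finite} extends the eigenvector criterion to every conservative measure, with no invariance assumed. Our main result, Theorem \ref{main}, makes no assumption on multiplicity and asks only that periodic points be null. It produces a family whose intersection is an explicit subspace $\Pi$ contained in the intersection of every other family. Thus a GMRA exists if and only if $\Pi=\{0\}$. Theorem \ref{invariant} shows that $\Pi=\H_s$ whenever some $\sigma$-finite invariant measure dominates the spectral measure. One would like this equality to hold always, but Example \ref{counter} shows that it does not.

These results are modeled on the Rokhlin--Sinai theorem in ergodic theory \cite{RS}, with $\Pi$ in the role of the Pinsker algebra. The use of intertwiners from shifts and of monotone operators, and the device of adjoining a shift to a given isometry, come from work on absolute continuity by Davidson, Li and Pitts \cite{DLP} and by Muhly and Solel \cite{MS}. Kennedy \cite{Ken} proved a related existence theorem for wandering vectors of free semigroup algebras.

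We work in the following setting. Let $\Gamma$ be a countable abelian group, and let $\alpha$ be an injective endomorphism of $\Gamma$ whose range has finite index greater than 1, with $\cap_n\alpha^n(\Gamma)=\{0\}$. Put $X=\widehat\Gamma$ and $T=\alpha^*$. Let $\pi$ be a unitary representation of $\Gamma$ on a separable Hilbert space $\H\ne\{0\}$, and let $\delta$ be a unitary operator with $\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}$. We write $S=\delta^{-1}$.

Fix a probability measure $\nu$ on $X$ with the same null sets as the projection-valued measure of $\pi$. Then $\A=L^\infty(X,\nu)$ acts faithfully on $\H$, and
\begin{equation}\label{cov}
\phi\,\delta=\delta\,(\phi\circ T),\qquad \phi\in\A.
\end{equation}
In particular, $E$ is null if and only if $T^{-1}E$ is null. A set $E$ is \emph{wandering} if the sets $T^{-n}E$, $n\ge0$, are disjoint. The map $T$ is \emph{conservative} if all wandering sets are null; in that case almost every point of any set returns to it infinitely often. We write $[f,g]$ for the density of the measure $E\mapsto\langle\chi_Ef\mid g\rangle$ with respect to $\nu$. This is the pointwise inner product $\langle f(\omega)\mid g(\omega)\rangle$, and as an element of $L^1$ it depends continuously on $f$ and $g$.

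\begin{definition}
A {\bf pre-GMRA} is a family $V_j=\delta^jV_0$, $j\in\Z$, of closed subspaces such that $V_0$ is $\pi$-invariant, $V_0\subseteq V_1$, and $\cup V_j$ is dense in $\H$. It is a {\bf GMRA} if also $\cap V_j=\{0\}$. Its multiplicity function $m$ is that of $\pi|_{V_0}$, taken with respect to $\nu$.
\end{definition}

The restriction of $S$ to $V_0$ is an isometry satisfying $S\pi_\gamma=\pi_{\alpha(\gamma)}S$, and it is pure exactly when $\cap V_j=\{0\}$. For Haar measure it is the Ruelle operator $S_H$ of \cite{BFMP}. Conversely, every isometry satisfying this relation comes from a pre-GMRA. One takes $\delta^{-1}$ to be its minimal unitary extension and sets $\pi_\gamma\delta^nf=\delta^n\pi_{\alpha^n(\gamma)}f$, as in the direct limit of \cite{BLMPR}. Our theorems therefore apply to all isometric Ruelle operators.

The \emph{tail algebra} is
\[
\T=\bigcap_{n\ge0}\pi(\alpha^n(\Gamma))''=\bigcap_{n\ge0}\{\phi\circ T^n:\phi\in\A\},
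\]
where a prime denotes the commutant. It satisfies $\delta^{-1}\T\delta=\T$. Given a normal representation of $\T$ on a separable space $W$, let $\phi\in\T$ act on the $j$th coordinate of $l^2(\Z;W)$ as $\delta^{-j}\phi\delta^j$. We call this action, together with the bilateral shift, a \emph{regular pair}.

\begin{definition}
Let $\H_r$ be the closed span of the reducing subspaces on which $(\T,\delta)$ is equivalent to a subrepresentation of a regular pair. The {\bf singular subspace} is $\H_s=\H_r^\perp$. A positive operator $D$ is {\bf summable} if $\sum_{j\in\Z}\delta^jD\delta^{-j}$ is bounded, and we set
\[
\Pi=\{f\in\H: D\delta^jf=0\text{ for all }j\in\Z\text{ and all summable }D\in\A'\}.
\]
\end{definition}

For Haar measure $\T$ consists of the scalars. Whenever that is so, $\H_s$ is the usual singular spectral subspace of $\delta$.

In Section \ref{sing} we compare $\Pi$ with $\H_s$. Section \ref{build} contains a construction of GMRAs, and the last section gives the main theorem and the examples.

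\section{Pure isometries and the singular subspace}\label{sing}

\begin{prop}\label{basic}
\begin{enumerate}
\item A vector $f$ belongs to $\H_s$ if and only if $Df=0$ for every summable $D\in\T'$.
\item For every pre-GMRA we have $\H_s\subseteq\Pi\subseteq\cap V_j$, and these three spaces reduce $\T$ and $\delta$.
\item If $P\in\A'$ is positive and $SPS^{-1}\le P$, then for $f\in\Pi$ the number $\langle P\delta^jf\mid\delta^jf\rangle$ is independent of $j$.
\end{enumerate}
\end{prop}
\begin{proof}
If $D\in\T'$ is summable, then $(w_j)\mapsto\sum\delta^jD^{1/2}w_j$ is a bounded intertwiner from the regular pair on $l^2(\Z;\H)$ to $\H$. By polar decomposition its range lies in $\H_r$, so $D$ vanishes on $\H_s$. Conversely, suppose a reducing subspace is embedded in a regular pair, and let $D$ be the compression to it of the projection onto the $0$th coordinate. The operators $\delta^jD\delta^{-j}$ are summable elements of $\T'$, and their sum is the projection onto that subspace. This proves (1).

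Since $\A'\subseteq\T'$, we get $\H_s\subseteq\Pi$. The projection onto $W_0=V_1\ominus V_0$ is a summable element of $\A'$, and $(\cap V_j)^\perp=\bigoplus\delta^jW_0$. Hence $\Pi\subseteq\cap V_j$. The rest of (2) follows from $\delta^{-1}\T\delta=\T$.

For (3), Equation (\ref{cov}) shows that $D=\delta P\delta^{-1}-P$ lies in $\A'$. It is positive, and it is summable because the sum telescopes. So it annihilates each $\delta^jf$.
\end{proof}

We first remove the assumption on the measure. The reverse martingale in the proof is the one used in \cite{BLMPR} and \cite{BFMP}.

\begin{theorem}\label{finite}
Suppose that every wandering set $E$ with $\chi_E\in\T$ is null. Let $\{V_j\}$ be a pre-GMRA with $\liminf_n m(T^n\omega)<\infty$ almost everywhere. Then
\[
\cap V_j=\Pi=\H_s.
\]
This space is nonzero if and only if there is a nonzero closed subspace $R$, finitely generated over $\T$, with $\delta R=R$. When $\T$ consists of the scalars, this says that $\delta$ has an eigenvector.
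\end{theorem}

The hypotheses hold if $T$ is conservative and $m$ is finite almost everywhere. If $T$ is also ergodic, it is enough that $m$ be finite on a set of positive measure.

\begin{proof}
We show first that $\T$ has almost everywhere finite multiplicity on $\cap V_j$. Otherwise there are $f_1,f_2,\ldots$ in $\cap V_j$ and a function $\rho\ge0$, not almost everywhere zero, such that the conditional expectation of $[f_i,f_k]$ onto $\T$ is $\delta_{i,k}\rho$. Let $w_n$ be the density of $\nu\circ T^{-n}$ with respect to $\nu$. By Equation (\ref{cov}), the conditional expectation of $[f_i,f_k]$ given $T^n$ is
\[
\big([\delta^nf_i,\delta^nf_k]/w_n\big)\circ T^n .
\]
Since $\delta^nf_i\in V_0$, this matrix has rank at most $m(T^n\omega)$ at $\omega$. By the reverse martingale theorem, its entries converge almost everywhere to $\delta_{i,k}\rho$. Hence $m(T^n\omega)\to\infty$ where $\rho>0$, contrary to the hypothesis.

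Next, let $R$ be any subspace that reduces $\T$ and $\delta$ and on which $\T$ has almost everywhere finite multiplicity. Let $D\in\T'$ be summable. Decompose $R$ as a direct integral over $\T$, and let $d$ be the fiberwise trace of the compression of $D$ to $R$. The corresponding function for $S^jDS^{-j}$ is $d\circ T^j$, so $\sum_{j\ge0}d\circ T^j<\infty$ almost everywhere. Recurrence for the tail sets $\{d>\epsilon\}$ gives $d=0$. Thus $R\subseteq\H_s$, by Proposition \ref{basic}.

Taking $R=\cap V_j$ gives the stated equalities, and a finitely generated $R$ as in the statement is likewise contained in $\H_s$. Conversely, the multiplicity function of $\T$ on $\cap V_j$ is $T$-invariant. So the part of $\cap V_j$ where it has a given value is finitely generated and reduces $\delta$.
\end{proof}

With infinite multiplicity there are no dimensions to count. We use instead a determinant estimate, which is the relative entropy of two Gaussian distributions. Its bound does not depend on the size of the matrices.

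\begin{theorem}\label{invariant}
Suppose $\nu$ is absolutely continuous with respect to a $\sigma$-finite $T$-invariant measure $\mu$. Then $\Pi=\H_s$. Moreover, with densities taken with respect to $\mu$,
\begin{equation}\label{pointwise}
[Sf,Sg]=[f,g]\circ T\qquad\text{for all }f,g\in\H_s.
\end{equation}
\end{theorem}
\begin{proof}
In this proof all densities and integrals refer to $\mu$. For bounded $\phi$ and any $u,v\in\H$, Equation (\ref{cov}) and invariance give
\begin{equation}\label{cond}
\int(\phi\circ T)\,[Su,Sv]=\int(\phi\circ T)\,([u,v]\circ T).
\end{equation}

Fix $f\in\Pi$. On $\H\oplus L^2(X,\mu;l^2)$ define an isometry by
\[
\widetilde S\big(g,(a_0,a_1,\ldots)\big)=\big(Sg,(0,a_0\circ T,a_1\circ T,\ldots)\big).
\]
Let $M$ be the closure of the set of pairs $(\sum_ja_jS^jf,\,a)$, where $a$ is a finitely supported sequence in $L^\infty\cap L^2$. This space is invariant under $L^\infty(\mu)$ and $\widetilde S$. Let $P\in\A'$ be the compression to $\H$ of the projection onto $M$. Then $S^nPS^{-n}$ is the compression of the projection onto $\widetilde S^nM$, so $SPS^{-1}\le P$.

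By Proposition \ref{basic}(3), the projections of $(f,0)$ onto the decreasing spaces $\widetilde S^nM$ have equal norms, and so they coincide. Their common value lies in $\cap\widetilde S^nM$, and thus has the form $(g,0)$. Now $f-g$ is orthogonal to all the sums $\sum a_jS^jf$, while $f$ and $g$ are both limits of such sums. Hence $(f,0)\in M$. That is, there are finitely supported sequences $a^{(k)}$ with
\begin{equation}\label{approx}
a^{(k)}\to0\ \text{ in }L^2(X,\mu;l^2),\qquad g_k=\sum_ja^{(k)}_jS^jf\to f.
\end{equation}

Fix $s>0$ and $n\ge1$, and define $n\times n$ matrix functions by
\[
G_n=I+s\big([S^if,S^jf]\big)_{0\le i,j<n},\qquad A=I+s\big([S^if,S^jf]\big)_{1\le i,j\le n},
\]
and $B=G_n\circ T$. Each is $I$ plus an integrable positive semidefinite matrix, so the logarithms of their determinants are integrable. Taking Schur complements in $G_{n+1}$ gives
\[
\det G_n\le\det G_{n+1}\le(1+s[f,f])\det A.
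\]
Since $\mu$ is invariant, it follows that $\int(\log\det B-\log\det A)\le s\|f\|^2$. Also $B^{-1}$ is a bounded function of $T\omega$, so Equation (\ref{cond}) gives $\int\tr\big(B^{-1}(A-B)\big)=0$. Let $\lambda_1,\ldots,\lambda_n>0$ be the eigenvalues of $B^{-1}A$, and put $h(t)=t-1-\log t\ge0$, with $h(0)=\infty$. Adding the last two relations, we obtain
\begin{equation}\label{entropy}
\int\sum_{i=1}^nh(\lambda_i)\le s\|f\|^2.
\end{equation}

Choose $n$ so that $a_j^{(k)}=0$ for $j\ge n$. Where $a^{(k)}\circ T\ne0$, the ratio
\[
q_k=\frac{|a^{(k)}\circ T|^2+s[Sg_k,Sg_k]}{|a^{(k)}\circ T|^2+s[g_k,g_k]\circ T}
\]
is a quotient of values of the quadratic forms of $A$ and $B$ at one vector. It therefore lies between the least and the greatest $\lambda_i$. Put $q_k=1$ elsewhere. Since $h$ is convex, (\ref{entropy}) gives $\int h(q_k)\le s\|f\|^2$. Using (\ref{approx}), pass to an almost everywhere convergent subsequence and apply Fatou's Lemma:
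\[
\int_{\{[f,f]\circ T>0\}}h\left(\frac{[Sf,Sf]}{[f,f]\circ T}\right)\le s\|f\|^2.
\]
The left side does not depend on $s$, so it is zero. Thus $[Sf,Sf]=[f,f]\circ T$ wherever the right side is positive. On the remaining set $[Sf,Sf]$ vanishes by Equation (\ref{cond}). Polarization now gives (\ref{pointwise}) for all $f,g\in\Pi$.

It remains to show that $\Pi\subseteq\H_s$. For $f,g\in\Pi$ we have $[f,g]=[\delta^nf,\delta^ng]\circ T^n$ for every $n$. So $[f,g]$ is tail measurable, and is determined by its integrals against bounded tail measurable functions. Consequently a unitary operator on $\Pi$ that commutes with $\T$ preserves $[\cdot,\cdot]$. Such unitaries span the commutant of $\T$ on $\Pi$. Hence, if $L$ is the closed span of $\A\Pi$, the formulas
\[
\widehat Q\Big(\sum\phi_if_i\Big)=\sum\phi_iQf_i\quad(\phi_i\in\A,\ f_i\in\Pi),\qquad\widehat Q|_{L^\perp}=0,
\]
define a $*$-homomorphism $Q\mapsto\widehat Q$ from that commutant into $\A'$.

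Let $D\in\T'$ be summable, with compression $D_0$ to $\Pi$. Set $Q=\sum_{j\ge0}S^jD_0S^{-j}$ and $Q_1=SQS^{-1}=Q-D_0$. On $L$ we have $S\widehat Q=\widehat Q_1S$. So $SL$ reduces $\widehat Q_1$, and $S\widehat QS^{-1}$ equals $\widehat Q_1$ on $SL$ and zero on $(SL)^\perp$. Therefore $S\widehat QS^{-1}\le\widehat Q_1\le\widehat Q$. Proposition \ref{basic}(3) gives $\langle Q_1f\mid f\rangle=\langle Qf\mid f\rangle$ for $f\in\Pi$, which means that $Df=0$. Hence $f\in\H_s$.
\end{proof}

\section{Pure isometries and the construction of GMRAs}\label{build}

After discarding a null set, we may assume that $T$ maps $X$ onto $X$ and that images of null sets, as well as preimages, are null. To see this, partition $X$ into finitely many Borel sets on which $T$ is one-to-one. From each piece remove a null set carrying the singular part of $E\mapsto\nu(TE)$, and remove all iterated preimages of these sets. In what is left, the points with no preimage form a null set, and we remove their full orbits.

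Write $\widetilde E=\cup_{n\ge0}T^{-n}E$, and let $X_2$ be the set of points with at least two preimages. Throughout this section we assume that
\begin{equation}\label{standing}
\text{periodic points are null,\quad $T$ is conservative,\quad and }\widetilde X_2=X.
\end{equation}
Relations between sets are understood modulo null sets. Conservativity implies that a set which contains, or is contained in, its preimage is invariant. Hence $\widetilde E$ is the smallest invariant set containing $E$, and $\widetilde E=\cup_{n\ge1}T^nE$.

The following lemma says that the images of a very small set can cover a large set infinitely often.

\begin{lemma}\label{room}
Let $A\subseteq X$ be a Borel set and let $l\ge1$. There are Borel sets $E\subseteq A$ of arbitrarily small measure such that:
\begin{enumerate}
\item $E\cap T^{-j}E=\emptyset$ for $1\le j\le l$;
\item $E$ contains disjoint Borel sets $E_{n,i}$, $n,i\ge0$, such that $T^n$ is one-to-one on $E_{n,i}$ and, for each $i$, the sets $T^nE_{n,i}$ partition $\widetilde A$.
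\end{enumerate}
\end{lemma}
\begin{proof}
First let $E$ be any Borel set. Its first return map $T_E$ is countable-to-one and onto $E$, so it has a Borel cross-section $c$. Put $B=E\setminus c(E)$. The sets $c^j(B)$, $j\ge0$, are disjoint, and we claim that $\widetilde B=\widetilde E$.

If not, $T_E$ is one-to-one on the part of $E$ in the non-null invariant set $\widetilde E\setminus\widetilde B$. That set meets $X_2$ in positive measure. For almost every $\omega$ in this intersection, each of two distinct preimages of $\omega$ is reached by an orbit starting in $E$. Take the last point of $E$ on each of these two orbit segments. These points are distinct because $\omega$ is not periodic, and they have the same image under $T_E$. This contradiction proves the claim.

Now partition $\widetilde E$ into Borel sets $C_k\subseteq T^kB$, and choose Borel cross-sections $t_k:C_k\to B$ of $T^k$. Let $(k,i)\mapsto j(k,i)$ be one-to-one. Then $(\omega,i)\mapsto c^{j(k,i)}t_k(\omega)$, for $\omega\in C_k$, is a one-to-one map into $E$ that sends $(\omega,i)$ to an iterated preimage of $\omega$. Sorting its values by $i$ and by the number $n$ of iterations gives (2), with $\widetilde E$ in place of $\widetilde A$.

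Every nonperiodic point has a neighborhood satisfying (1), so every non-null set has a non-null subset satisfying (1). Take a maximal family of such subsets of $A$ that generate disjoint invariant sets. Its union $E_0$ satisfies (1), and $\widetilde E_0=\widetilde A$. Finally let $E$ be one of the sets $c^j(B)$ constructed from $E_0$. Each of these generates $\widetilde A$, and their measures tend to zero.
\end{proof}

By a \emph{module} we mean a separable Hilbert space with a normal unital action of $\A$. Every module embeds in $L^2(X,\nu;l^2)$. A \emph{shift} is a module $\F$ with a pure isometry, again written $\delta$, that satisfies Equation (\ref{cov}). Its \emph{base} $W=\F\ominus\delta\F$ is a submodule, and $\F=\bigoplus_{j\ge0}\delta^jW$, with $\phi$ acting on the $j$th copy of $W$ as $\phi\circ T^j$. Conversely, this formula defines a shift with any prescribed base.

A \emph{morphism} is a bounded operator intertwining the actions of $\A$ and of $\delta$. If $L$ is a submodule of a shift and the spaces $\delta^jL$ are mutually orthogonal, then a module map from $W$ to $L$ extends to a morphism on $\F$ with the same norm. Also, a shift remains a shift under any equivalent Hilbert norm for which $\pi$ is unitary and $\delta$ is isometric.

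\begin{prop}\label{baire}
Assume (\ref{standing}). If $\Pi=\{0\}$, then $\H$ has a GMRA.
\end{prop}
\begin{proof}
Let $\B$ be the union of the ranges of all morphisms from shifts to $\H$. It is a linear subspace, invariant under $\A$ and $\delta$. For summable $D\in\A'$, the map $(w_j)_{j\ge0}\mapsto\sum\delta^jD^{1/2}w_j$ is a morphism on the shift with base $\H$. Since $\Pi=\{0\}$, it follows that $\cup_n\delta^{-n}\B$ is dense in $\H$.

Let $\E$ be the shift with base $L^2(X,\nu;l^2)$. The contractive morphisms $Y:\E\to\H$ form a compact metrizable space in the weak operator topology. For a unit vector $\xi\in\E$, a vector $b\in\B$, and $\epsilon>0$, consider the open sets
\[
\mathcal U=\{Y:\sup_{n\ge0}\|Y^*\delta^nb\|>\|b\|-\epsilon\},\qquad
\mathcal V=\{Y:\|Y\xi\|^2>1-5\epsilon\}.
\]
We will prove that they are dense. Baire's Theorem, applied with countable dense sets of vectors $\xi$ and $b$, then yields an isometric morphism whose range $U$ satisfies $\B\subseteq\overline{\cup_n\delta^{-n}U}$. Thus $U$ is a submodule, $\delta U\subseteq U$, $\cap\delta^nU=\{0\}$, and $\cup\delta^{-n}U$ is dense. So $V_j=\delta^j(U^\perp)$ is a GMRA.

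\smallskip
\emph{A factorization.} It suffices to approximate a morphism $Y$ with $\|Y\|<1$. Let $\E'$ be the shift $\E$ with the equivalent norm $|x|^2=\|x\|^2-\|Yx\|^2$. Given $b\in\B$, write $b=Y_0\xi_0$, where $Y_0:\F_0\to\H$ is a morphism from a shift. For $0<t<1$, let $\F$ be the shift $\E\oplus\F_0$ with the equivalent norm
\[
\|(x,x_0)\|^2=\|Yx+Y_0x_0\|^2+t|x|^2+t\|x_0\|^2.
\]
Define morphisms $\Theta x=(x,0)$ and $Z(x,x_0)=Yx+Y_0x_0$. Then $Y=Z\Theta$, $\|Z\|\le1$, $\|\Theta\|<1$, and
\begin{equation}\label{defect}
\|\Theta x\|^2+(1-t)|x|^2=\|x\|^2.
\end{equation}
The vector $\eta=(0,\xi_0)\in\F$ satisfies
\begin{equation}\label{eta}
Z\eta=b,\qquad[\eta,\eta]=[b,b]+t[\xi_0,\xi_0].
\end{equation}

\smallskip
\emph{Density of $\mathcal U$.} We may assume $b\ne0$. Choose $t$ so small that $\|b\|^2/\|\eta\|>\|b\|-\epsilon$. On any shift, let $g_z$, $|z|=1$, be the module map that multiplies the $j$th summand by $z^j$. Each $g_z\Theta g_z^{-1}$ is a morphism. Averaging against the Fej\'er kernels gives morphisms $\Theta_k\to\Theta$ strongly, with $\|\Theta_k\|\le\|\Theta\|$, which map the base of $\E$ into $\F\ominus\delta^{k+1}\F$.

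Let $\E_k\subseteq\E$ be the shift with base $L^2(X,\nu;\mathbb C^k)$. Let $\G=\F\oplus\E_k$, where the second summand is given the squared norm $\|x\|^2-\|\Theta_kx\|^2$. Then $Jx=(\Theta_kx,x)$ is an isometric morphism of $\E_k$ into $\G$. Write $W_1$ for the image of the base. For $w$ in the base and $x\in\E_k$ we have
\[
\langle w\mid\delta^{k+1}x\rangle-\langle\Theta_kw\mid\delta^{k+1}\Theta_kx\rangle=0,
\]
so $W_1\perp\delta^{k+1}\G$. Also $W_1\perp\delta J\E_k$. Hence the base of the shift $\G_1=\overline{J\E_k+\delta^k\G}$ has the form $W_1\oplus W_2$.

Map the base of $\E\ominus\E_k$ onto $W_2$ by a coisometric module map. This extends $J$ to a coisometric morphism of $\E$ onto $\G_1$. Let $Y_k$ be this morphism, followed by the projection onto $\F$ and then by $Z$. It is a contraction that agrees with $Z\Theta_k$ on $\E_k$, so $Y_k\to Y$. Since $(\delta^k\eta,0)\in\G_1$, we have $\delta^kb=Y_kx$ for some $x$ of norm $\|\eta\|$. Thus $\|Y_k^*\delta^kb\|\ge\|b\|^2/\|\eta\|$, and $Y_k\in\mathcal U$.

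\smallskip
\emph{Density of $\mathcal V$.} We will place the second term of (\ref{defect}) in a small part of $\F$ on which $Z$ is nearly isometric. Let $W'$ be the base of $\E'$. Truncate the expansion of $\xi$ in $\E'$ to obtain
\[
\zeta=\sum_{j=0}^k\delta^jw_j,\qquad w_j\in W',\qquad|\zeta|\le|\xi|\le1,\qquad|\xi-\zeta|<\epsilon.
\]
We may assume $\epsilon<1$. Put $\kappa=\epsilon/(k+1)$.

The supports $\{[b,b]>0\}$ of vectors in $\B$ are closed under finite unions. They generate $X$ as an invariant set, since $\cup\delta^{-n}\B$ is dense. By (\ref{eta}), the set
\[
A=\{[Z\eta,Z\eta]>(1-\kappa)[\eta,\eta]\}
\]
increases to the support of $b$ as $t\downarrow0$. We can therefore choose $b$, and then $t<\epsilon$, so that
\begin{equation}\label{most}
\sum_{j=0}^k|\chi_{X\setminus\widetilde A}\,w_j|^2<\epsilon.
\end{equation}
Let $W$ be the base of $\F$. Replace $\eta$ by its projection onto $\bigoplus_{j\le l}\delta^jW$, and redefine $A$ accordingly. The measure of the part of $A$ that is lost tends to zero as $l\to\infty$, so we may fix $l$ for which (\ref{most}) still holds.

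Take $E\subseteq A$ as in Lemma \ref{room}, and let $L\cong L^2(E,\nu)$ be the submodule generated by $\chi_E\eta$. Then $L\perp\delta^jL$ for all $j\ge1$. For $j>l$ this is due to the truncation. For $j\le l$ and $u,v\in L$ we have
\[
\langle u\mid\delta^jv\rangle=\langle u\mid\chi_E\delta^jv\rangle=\langle u\mid\delta^j\chi_{T^{-j}E}\,v\rangle=0.
\]
The Hilbert seminorm $p(u)=(\|u\|^2-\|Zu\|^2)^{1/2}$ on $\F$ is $\delta$-invariant. Since $E\subseteq A$, it satisfies $p(u)^2\le\kappa\|u\|^2$ on each $\delta^nL$.

Let $L_1=\bigoplus_{n,i}\delta^n\chi_{E_{n,i}}L$. The spaces $\delta^jL_1$ are mutually orthogonal, because the $\delta^nL$ are and the $E_{n,i}$ are disjoint. The $(n,i)$ summand is isomorphic to $L^2(T^nE_{n,i},\nu)$, so $L_1\cong L^2(\widetilde A,\nu;l^2)$. Hence there is a module map $\iota:W'\to L_1$ that is isometric on $\chi_{\widetilde A}W'$ and zero on its complement. If we multiply the components of $\iota$ in the summands by independent random signs, the expected value of $\sum_jp(\iota w_j)^2$ is at most $\kappa$. We fix signs for which this sum is at most $\kappa$.

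Extend $\iota$ to a contractive morphism $\theta:\E'\to\F$. Then $p(\theta\zeta)^2\le(k+1)\kappa=\epsilon$, while $\|\theta\zeta\|^2\ge|\zeta|^2-\epsilon$ by (\ref{most}). The quadratic form $|x|^2-\|Z\theta x\|^2$ lies between $0$ and $|x|^2$, and is at most $2\epsilon$ at $\zeta$. Therefore
\begin{equation}\label{gain}
\|Z\theta\xi\|^2\ge|\xi|^2-4\epsilon.
\end{equation}

Let $F=\cup_{j=0}^lT^{-j}E$, and let $Q$ be the projection of $\F$ onto $\bigoplus_{j\ge0}\delta^j\chi_FW$. This is a morphism. By Equation (\ref{cov}) its range contains $\chi_E\eta$, so $Q\theta=\theta$. It follows from (\ref{defect}) that
\[
Y_E=Z\big((I-Q)\Theta+\sqrt{1-t}\,\theta\big)
\]
is a contractive morphism on $\E$. Now let $\nu(E)\to0$. Then $\nu(F)\to0$, so $Q\to0$ strongly and $\theta\to0$ weakly. Thus $Y_E\to Y$, and (\ref{gain}) gives
\[
\liminf\|Y_E\xi\|^2\ge\|Y\xi\|^2+(1-t)(|\xi|^2-4\epsilon)\ge1-t-4\epsilon>1-5\epsilon.
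\]
So $\mathcal V$ is dense.
\end{proof}

\section{Pure isometries and the smallest intersection}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose the periodic points of $T$ form a $\nu$-null set. Then there is a pre-GMRA with $\cap V_j=\Pi$, and every pre-GMRA satisfies $\cap V_j\supseteq\Pi$. In particular, $\H$ has a GMRA if and only if $\Pi=\{0\}$.

If in addition $\nu$ is absolutely continuous with respect to a $\sigma$-finite $T$-invariant measure, then the smallest intersection is $\H_s$, and the following are equivalent:
\begin{enumerate}
\item Every pre-GMRA has nontrivial intersection.
\item $\H_s\ne\{0\}$.
\item There is no $\T$-invariant subspace $W$ with $\H=\bigoplus_{j\in\Z}\delta^jW$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $V$ is a submodule with $SV\subseteq V$, then $\overline{\cup\delta^jV}$ is a subrepresentation of $(\pi,\delta)$ in which $\{\delta^jV\}$ is a pre-GMRA. Apply this to the closed span $V$ of $\A\Pi$, and call the subrepresentation $\H_0$. Every summable $D\in\A'$ annihilates $V$, so $\cap\delta^jV=\Pi$.

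It remains to find a GMRA in $\H_0^\perp$. An orthogonal sum of GMRAs is a GMRA. By Zorn's Lemma, it is therefore enough to show that each nonzero subrepresentation of $\H_0^\perp$ contains a nonzero subrepresentation with a GMRA. Compressing summable operators shows that the space $\Pi$ of any subrepresentation of $\H_0^\perp$ is zero. Changing notation, we may thus assume that $\Pi=\{0\}$. There are three cases.

Suppose first that $E$ is a non-null wandering set, and put $V=\chi_{\widetilde E}\H$. The spaces $S^nV=\chi_{T^{-n}\widetilde E}\H$ decrease to $\{0\}$, so $V$ is the core of a GMRA in the subrepresentation it generates.

Suppose next that $T$ is conservative and $\widetilde X_2=X$. Then Proposition \ref{baire} applies.

In the remaining case we restrict to the non-null invariant set $X\setminus\widetilde X_2$. There $T$ is invertible, so $\A=\T$. Since $\H_s=\{0\}$, some nonzero subrepresentation is contained in a regular pair, and hence in a multiple of the standard representation of the von Neumann algebra $\mathcal N=\A\rtimes\Z$. So $\H$ contains a copy of $L^2(\mathcal N)e$ for some nonzero projection $e\in\mathcal N$.

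We use the following standard fact (see \cite{Kad} and \cite[Section 2]{HV}). If a maximal abelian subalgebra of a von Neumann algebra with separable predual is the range of a faithful normal conditional expectation, then every projection is equivalent to a projection in that subalgebra. Because periodic points are null, this applies to $\A\subseteq\mathcal N$. We may therefore take $e=\chi_E$. Then $L^2(\mathcal N)e=\bigoplus_{j\in\Z}\delta^jL^2(E,\nu)$, and $\bigoplus_{j<0}\delta^jL^2(E,\nu)$ is the core of a GMRA.

Together with Proposition \ref{basic}(2), this proves the first part. Under the additional hypothesis $\Pi=\H_s$ by Theorem \ref{invariant}, so (1) implies (2). A subspace $W$ as in (3) makes $(\T,\delta)$ a regular pair, so (2) implies (3). The space $V_1\ominus V_0$ of a GMRA is such a subspace, so (3) implies (1).
\end{proof}

\begin{remark}
The hypothesis on periodic points cannot be omitted. Let $\pi$ be trivial, and let $\delta$ be multiplication by $z$ on $L^2$ of a proper closed arc. Then $\Pi=\{0\}$, but there is no GMRA, since $\delta$ is not a bilateral shift. Note also that the constant family $V_j=\H$ is always a pre-GMRA. So, without a restriction on $m$, the pair $(\pi,\delta)$ cannot in general determine the intersection of every family.
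\end{remark}

Our first example shows why the tail algebra has to appear, even for an invariant measure and multiplicity one.

\begin{example}
Let $\Gamma=\Z$ and $\alpha(k)=2k$, and let $\beta$ be irrational. On $\H=L^2(\R/\Z)$ put $(Sf)(t)=e^{2\pi it}f(t+\beta)$. Let $\pi_k$ be multiplication by $e^{2\pi ik\Psi}$, where
\[
\Psi(t)=\sum_{n\ge0}2^{-n-1}\chi_{[0,1/2)}(t+n\beta\bmod1).
\]
The map $\Psi$ is one-to-one, and $\Psi(t+\beta)=2\Psi(t)$ modulo 1. So the covariance relation holds, and $\A=\T=L^\infty(\R/\Z)$. The constant family has $m\equiv1$, and Theorem \ref{finite} shows that it is the only pre-GMRA. Yet $\delta$ is a bilateral shift, and so has no eigenvector.
\end{example}

The next example has a conservative spectral measure and satisfies $\H_s=\{0\}\ne\Pi$. Thus Theorems \ref{finite} and \ref{invariant} have no common generalization free of both hypotheses.

\begin{example}\label{counter}
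For $k\ge0$, let $\Sigma_k$ consist of the empty word and the binary words of length $2^k$. Give the empty word mass $1/2$ and the other words equal masses, and let $\lambda$ be the product probability measure on $O=\prod\Sigma_k$. Number the elements of each $\Sigma_k$, starting with $0$ for the empty word. Then $O$ is an odometer, and $y\mapsto y+1$ preserves the class of $\lambda$.

Almost every $y\in O$ corresponds to a pair $(w,u)$. Here $w=y_0y_1\cdots$ is the concatenated binary sequence, and $u$ is the $2$-adic integer whose digits record which $y_k$ are nonempty. Under this correspondence $\lambda$ is the product of fair coin tossing and Haar measure. So the two-to-one map $\rho$ that deletes the first letter of $w$ and subtracts 1 from $u$ preserves $\lambda$. It empties the first nonempty $y_k$ and leaves the later ones unchanged. Hence $\rho(y)=y-r(y)$ for an integer $r(y)\ge1$.

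Form the tower $\Lambda=\{(y,i):0\le i<r(y)\}$, with the product of $\lambda$ and counting measure. Let $\tau(y,i)=(y,i+1)$ below the top, and $\tau(y,r(y)-1)=(\rho(y),0)$. This map is measure preserving and conservative. The countable-to-one map $q(y,i)=y-i$ satisfies $q\circ\tau=q-1$. A point $z$ of the bottom level has two preimages $z_0$ and $z_1$, indexed by the letter that $\rho$ deletes. Every other point has one preimage.

Let $\Omega$ be the space of binary sequences $x=(x_n)_{n\ge0}$ with fair coin tossing, and write $x'$ for the shifted sequence. Let $s(y)$ be the parity of the least $k$ with $y_k$ nonempty. The sequence $s(y+n)$, $n\ge0$, determines $y$: modulo $|\Sigma_0|\cdots|\Sigma_k|$, the class of $-y$ is the only one on which it is not constant. We may thus identify $(y,x)\in O\times\Omega$ with the point of $\R/\Z$ whose base 4 digits are $2s(y+n)+x_n$. For $\Gamma=\Z$ and $\alpha(k)=4k$ we then have $T(y,x)=(y+1,x')$.

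Let a function $\phi$ on $O\times\Omega$ act on $V_0=L^2(\Lambda\times\Omega)$ as multiplication by $\phi(q(z),x)$; this defines $\pi$. Set
\[
(Sf)(z,x)=\begin{cases}
2^{-1/2}\big(f(z_0,x')+(-1)^{x_0}f(z_1,x')\big)&\text{on the bottom level},\\
f(\tau^{-1}z,x')&\text{elsewhere}.
\end{cases}
\]
This is an isometry with $S\phi=(\phi\circ T)S$, so it determines a pre-GMRA in a space $\H$. The measure $\nu$ may be taken to be the product measure on $O\times\Omega$, for which $T$ is conservative. The zero-one law gives $\T=L^\infty(O,\lambda)$.

We first compute the intersection. Let $K\subseteq V_0$ consist of the functions independent of $x$. The formula for $S$ gives $K\subseteq SK$, so $K\subseteq\cap V_j$. If $f$ depends only on $z$ and $x_0,\ldots,x_{n-1}$, then $(S|_{V_0})^{*n}f\in K$, and so the projection of $f$ onto $\cap V_j$ lies in $S^nK$. Hence $\cap V_j=\overline{\cup S^nK}$. The functions in $\delta^nK$ vanish at the points from which a letter 1 is deleted within $n$ steps of $\tau$, so $\cap\delta^nK=\{0\}$. Therefore
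\[
\cap V_j=\bigoplus_{j\in\Z}\delta^j(K\ominus\delta K)\ne\{0\}.
\]
Since $K\ominus\delta K$ is $\T$-invariant, this space lies in $\H_r$. Proposition \ref{basic}(2) now gives $\H_s=\{0\}$.

On the other hand, let $D\in\A'$ be summable, with $\sum\delta^jD\delta^{-j}\le C$. The fiber of $V_0$ over $(y,x)$ has a natural orthonormal basis indexed by $q^{-1}(y)$. Let $d(z)\ge0$ be the diagonal entry at $z$ of the compression of $D$ to $V_0$, averaged over $x$. Suppose $f\in V_0$ is supported over a set on which $q$ is one-to-one, and $|f|$ does not depend on $x$. Then $\langle Df\mid f\rangle=\int_\Lambda|f|^2d$. Since $q\circ\tau^j=q-j$, the map $\tau^j$ is one-to-one on that set, and $S^jf$ is a function of the same kind. Moreover $|S^jf|^2$ is the density of the image under $\tau^j$ of the measure with density $|f|^2$. Thus
\[
\int_\Lambda|f|^2\sum_{j\ge0}d\circ\tau^j=\sum_{j\ge0}\langle DS^jf\mid S^jf\rangle\le C\|f\|^2.
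\]
As $q$ is one-to-one on each level of the tower, $\sum_jd\circ\tau^j\le C$ almost everywhere. Conservativity forces $d=0$, and so $D$ vanishes on $V_0$. Hence $\Pi=\cap V_j\ne\{0\}$, and $\H$ has no GMRA.
\end{example}

We close by returning to the setting of \cite{BFMP}. If the measure of $\pi|_{V_0}$ is absolutely continuous with respect to Haar measure, then so is $\nu$, and by ergodicity $\nu$ is equivalent to Haar measure. The tail algebra is then trivial. When $m$ is finite on a set of positive measure, Theorem \ref{finite} becomes the eigenvector criterion of that paper. The statement there that a unit eigenvector has pointwise norm one is a case of Equation (\ref{pointwise}). For any $m$, that equation gives $\langle f(\omega)\mid g(\omega)\rangle=\langle f\mid g\rangle$ almost everywhere whenever $f$ and $g$ have singular spectral measures for $\delta$. Both conclusions hold equally for any invariant probability measure with trivial tail, such as the Bernoulli measures of the doubling map.

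\begin{thebibliography}{99}

\bibitem{BFMP} L.~W. Baggett, V.~Furst, K.~D. Merrill and J.~A. Packer, \emph{Generalized filters, the low-pass condition, and connections to multiresolution analyses}, J. Funct. Anal. \textbf{257} (2009); arXiv:0812.2042.

\bibitem{BFMP2} L.~W. Baggett, V.~Furst, K.~D. Merrill and J.~A. Packer, \emph{Classification of generalized multiresolution analyses}, J. Funct. Anal. \textbf{258} (2010); arXiv:0910.5446.

\bibitem{BLMPR} L.~W. Baggett, N.~S. Larsen, K.~D. Merrill, J.~A. Packer and I.~Raeburn, \emph{Generalized multiresolution analyses with given multiplicity functions}, J. Fourier Anal. Appl. \textbf{15} (2009); arXiv:0710.2071.

\bibitem{BLPRR} L.~W. Baggett, N.~S. Larsen, J.~A. Packer, I.~Raeburn and A.~Ramsay, \emph{Direct limits, multiresolution analyses, and wavelets}, J. Funct. Anal. \textbf{258} (2010); arXiv:0809.0500.

\bibitem{BMP} L.~W. Baggett, K.~D. Merrill and J.~A. Packer, \emph{Multiresolution analyses with non-Lebesgue spectrum}, preliminary report, Amer. Math. Soc. meeting abstract 1041-43-55, 2008.

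\bibitem{Bow} M.~Bownik, \emph{Intersection of dilates of shift-invariant spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 563--572.

\bibitem{BR} M.~Bownik and Z.~Rzeszotnik, \emph{Construction and reconstruction of tight framelets and wavelets via matrix mask functions}, J. Funct. Anal. \textbf{256} (2009), 1065--1105.

\bibitem{BJ} O.~Bratteli and P.~E.~T. Jorgensen, \emph{Isometries, shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$}, Integral Equations Operator Theory \textbf{28} (1997), 382--443.

\bibitem{Dai} X.~Dai, \emph{The answer to Baggett's problem is affirmative}, preprint, arXiv:2210.01030.

\bibitem{DLP} K.~R. Davidson, J.~Li and D.~R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. \textbf{224} (2005); arXiv:math/0406036.

\bibitem{HV} C.~Houdayer and S.~Vaes, \emph{Type III factors with unique Cartan decomposition}, J. Math. Pures Appl. \textbf{100} (2013), 564--590.

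\bibitem{Kad} R.~V. Kadison, \emph{Diagonalizing matrices}, Amer. J. Math. \textbf{106} (1984), 1451--1468.

\bibitem{Ken} M.~Kennedy, \emph{Wandering vectors and the reflexivity of free semigroup algebras}, J. Reine Angew. Math. \textbf{653} (2011); arXiv:0909.3479.

\bibitem{MS} P.~S. Muhly and B.~Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory \textbf{70} (2011); arXiv:1006.1398.

\bibitem{RS} V.~A. Rokhlin and Ya.~G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\end{thebibliography}
\end{document}
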